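\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{priorTheorem}{Theorem}
\renewcommand{\thepriorTheorem}{\Alph{priorTheorem}}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\def\OSC{{\rm OSC}}
\def\INF{{\rm INF}}
\def\ZM{\mathfrak M}
\def\ZB{\mathfrak B}
\def\ZK{\mathcal K}
\def\ZR{\mathbb R}
\numberwithin{equation}{section}

\title[Good-$\lambda$ and exponential inequalities]{A short proof of the good-$\lambda$ and exponential inequalities on ball-bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We reprove Karagulyan's good-$\lambda$ and exponential inequalities for couples of functions on a measure space with a doubling ball-basis. Both follow, with explicit constants, from one comparison between the measures of two sets. The comparison is obtained directly from the axioms by a selection among finitely many balls. No density theorem, infinite covering lemma or tree of balls is needed.
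\end{abstract}
\maketitle

\section{Introduction}
Since the work of Burkholder and Gundy \cite{BuGu}, good-$\lambda$ inequalities have been a standard way to compare the sizes of two functions. The model example in harmonic analysis is the following.

\begin{priorTheorem}[Coifman--Fefferman, \cite{CoFe}]
Let $T^*$ be a maximal Calder\'on--Zygmund singular integral on $\ZR^n$, $M$ the Hardy--Littlewood operator and $w$ an $A_\infty$ weight. There are $C,\delta>0$ such that for $f\in L^1(\ZR^n)$, $\lambda>0$ and all small $\varepsilon>0$
\[
w\{T^*f>2\lambda,\ Mf\le\varepsilon\lambda\}\le C\varepsilon^\delta w\{T^*f>\lambda\}.
\]
\end{priorTheorem}

Karagulyan \cite{Kar} showed that estimates of this kind, as well as exponential estimates, follow from a bound on the local oscillations of one function by the values of another. The purpose of this note is to give a simpler proof of his two main theorems. We keep his setting, which comes from \cite{Kar1}.

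\begin{definition}
A ball-basis in a measure space $(X,\ZM,\mu)$ is a family $\ZB\subset\ZM$, whose members are called balls, with these properties.
\begin{enumerate}
\item[B1)] Every ball has finite positive measure.
\item[B2)] Every two points lie in a common ball.
\item[B3)] For $E\in\ZM$ and $\tau>0$ there is a finite or countable union of balls $U$ with $\mu(E\bigtriangleup U)<\tau$.
\item[B4)] There is a constant $\ZK$ such that each ball $B$ has a hull $B^*\in\ZB$ with $\mu(B^*)\le\ZK\mu(B)$, which contains every ball that meets $B$ and has measure at most $2\mu(B)$.
\end{enumerate}
The basis is doubling if, for some constant $\eta>2$, each ball $A$ with $\mu(A)<\mu(X)/2$ lies in a ball $A'$ such that
\begin{equation}\label{doub}
2\mu(A)\le\mu(A')\le\eta\mu(A).
\end{equation}
\end{definition}

Note that $B\subset B^*$, so $\ZK\ge1$. All sets and functions below are measurable, and the functions are real. For a ball $B$ and $0<\alpha<1$ put
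\begin{align*}
&\OSC_{B,\alpha}(f)=\inf_{E\subset B:\,\mu(E)\ge\alpha\mu(B)}\ \sup_{x,y\in E}|f(x)-f(y)|,\\
&\INF_{B,\alpha}(g)=\inf_{E\subset B:\,\mu(E)\ge\alpha\mu(B)}\|g\|_{L^\infty(E)},\qquad
\INF_B(g)=\operatorname*{ess\,inf}_{B}|g|.
\end{align*}
We consider two conditions:
\begin{align}
&\OSC_{B,\alpha}(f)<\beta\cdot\INF_{B,1-\alpha}(g)\quad\text{for all }B\in\ZB,\label{weak}\\
&\OSC_{B,\alpha}(f)<\beta\cdot\INF_{B}(g)\quad\text{for all }B\in\ZB.\label{strong}
\end{align}
In the language of \cite{Kar}, $f$ is weakly (strongly) dominated by $g$ if for each $\alpha$ condition \eqref{weak} (respectively \eqref{strong}) holds with some $\beta>0$.

\begin{definition}
A measure $w$ on $\ZM$, finite and positive on balls, is an $A_\infty$ measure with constants $\gamma$ and $0<\delta\le1$ if
\begin{equation}\label{Ainf}
\frac{w(E)}{w(B)}\le\gamma\left(\frac{\mu(E)}{\mu(B)}\right)^\delta\quad\text{whenever }E\subset B\in\ZB.
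\end{equation}
\end{definition}

\begin{theorem}\label{T1}
Suppose that $\ZB$ is doubling, $\mu(X)=\infty$, and \eqref{weak} holds for some $0<\alpha<1$ and $\beta>0$. Then for all $\lambda>0$
\begin{equation}\label{good}
\mu\{|f|>2\lambda,\ |g|\le\lambda/\beta\}\le2\eta\ZK(1-\alpha)\,\mu\{|f|>\lambda\}.
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{Kar} states this inequality with the factor $C(\eta,\ZK)\gamma(1-\alpha)^\delta$. It follows from \eqref{good}, since $\gamma\ge1$ and $\delta\le1$. The restriction $\delta\le1$ is not written in \cite{Kar}. It is automatic when $\mu$ has no atoms (split a ball into many parts of equal measure), and without it that statement is false (Example \ref{E1}).

For each ball $B$ fix any median $m_f(B)$, that is, a number such that neither $\{f>m_f(B)\}$ nor $\{f<m_f(B)\}$ occupies more than half of $B$.

\begin{theorem}\label{T2}
Suppose that $\ZB$ is doubling and \eqref{strong} holds for $\alpha=1-(4\eta\ZK^2)^{-1}$ and some $\beta>0$. Then for every ball $B$ and all $\lambda>0$
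\begin{equation}\label{exp}
\mu\{x\in B:\,|f(x)-m_f(B)|>\lambda|g(x)|\}\le2\cdot2^{-\lambda/\beta}\mu(B).
\end{equation}
\end{theorem}

This is Theorem 1.2 of \cite{Kar}. The dependence of the exponent on $\beta$ appears there in the proof, though not in the statement. Multiplying $g$ by a constant shows that it is necessary.

Theorem 1.1 of \cite{Kar} is stated for $\mu$, but its proof ends with the same inequality for $w$. That last step needs a bound for $\sum_k w(B_k)$ over certain covering balls, and the covering lemma used there bounds only $\sum_k\mu(B_k)$. We therefore add a proof of a weighted form.

\begin{theorem}\label{T3}
Under the hypotheses of Theorem \ref{T1}, every $A_\infty$ measure $w$ satisfies
\[
w\{|f|>2\lambda,\ |g|\le\lambda/\beta\}\le4\eta\ZK(2\gamma)^{1/\delta}\cdot\gamma(1-\alpha)^\delta\,w\{|f|>\lambda\},\quad\lambda>0.
\]
\end{theorem}

We do not claim that the factor $(2\gamma)^{1/\delta}$ can be removed. It does not depend on $\alpha$, so it causes no loss in the passage to $L^p(w)$ estimates beyond the value of the constant.

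The proofs in \cite{Kar} start from an infinite covering lemma and a density theorem, both taken from \cite{Kar1}, and use them to build coverings by balanced balls. The good-$\lambda$ inequality then needs an exhaustion of $X$ by balls. The exponential estimate needs an infinite tree of balls and chains of points along its branches, a technique from \cite{Kar2}. It is obtained again in \cite[Corollary 8.1]{Kar3}, as an application of the main theorems of that paper. In $\ZR^n$ dyadic methods are available; see Lerner \cite{Ler}, Ortiz-Caraballo, P\'erez and Rela \cite{OPR}, and Canto and P\'erez \cite{CaPe}. For the John--Nirenberg inequality in axiomatic settings, which corresponds to constant $g$, see \cite{DGL,Kar4}.

Here all of these tools are replaced by Lemma \ref{L1}. It is a ball-basis form of the ``ink spots'' lemma of Krylov and Safonov \cite{KrSa}, whose use for level set inequalities is familiar from Caffarelli and Peral \cite{CP} and Wang \cite{Wang}. Its proof combines Wiener's finite selection \cite{Wie}, the enlargement of balls from \cite[Lemma 2.5]{Kar}, and the use of B3) that underlies the density theorem of \cite{Kar1}. Arguing recursively on all balls at once, as we do for Theorem \ref{T2}, is a known approach to the John--Nirenberg inequality; see \cite{Jou}.

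The simplification has two sources. Applying B3) \emph{before} selecting balls lets one finite selection do the work of both the covering lemma and the density theorem. Taking the bound in the induction hypothesis as the density threshold then makes the exponential estimate a consequence of the same lemma.

\section{A property of doubling ball-bases}

\begin{lemma}\label{L1}
Let $\ZB$ be doubling, $0<\varepsilon<1$ and $\sigma>0$. Let $H$ and $F$ be sets such that $\mu(F)<\sigma\mu(X)/2$ and, for every ball $A$,
\begin{equation}\label{ink}
\mu(H\cap A)>\varepsilon\mu(A)\quad\Longrightarrow\quad\mu(F\cap A)\ge\sigma\mu(A).
\end{equation}
Then $\mu(H)\le\eta\ZK\varepsilon\sigma^{-1}\mu(F)$.
\end{lemma}

\begin{proof}
Call a ball $A$ \emph{heavy} if $\mu(H\cap A)>\varepsilon\mu(A)$, and \emph{light} otherwise. A heavy ball has $\mu(A)\le\mu(F)/\sigma<\mu(X)/2$. So we may choose $A'$ as in \eqref{doub} and put $A^+=(A')^*$, which gives $2\mu(A)\le\mu(A^+)\le\eta\ZK\mu(A)$. For a light ball put $A^+=A^*$. In both cases $A^+$ contains every ball that meets $A$ and has measure at most $\mu(A)$.

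Fix $\tau>0$. By B3) there are balls $B_k$ whose union $U$ satisfies $\mu(H\bigtriangleup U)<\tau$. If $B_k$ is light, put $A_k=B_k$. Then $A_k\subset U$ and
\begin{equation}\label{light}
\mu(H\cap A_k^+)\le\ZK\mu(A_k)\le\frac{\ZK}{1-\varepsilon}\,\mu(A_k\setminus H).
\end{equation}
If $B_k$ is heavy, the sequence $B_k\subset B_k^+\subset B_k^{++}\subset\cdots$ reaches a light ball, because the measures of heavy balls are bounded and at least double at each step. Let $A_k$ be the term preceding the first light one. Since $A_k^+$ is light and $A_k$ is heavy,
\begin{equation}\label{heavy}
\mu(H\cap A_k^+)\le\varepsilon\mu(A_k^+)\le\eta\ZK\varepsilon\mu(A_k)\le\frac{\eta\ZK\varepsilon}{\sigma}\,\mu(F\cap A_k).
\end{equation}

Go through $A_1,\dots,A_n$ in order of decreasing measure, keeping a ball if it is disjoint from those already kept. Each of the $n$ balls meets a kept ball of no smaller measure. Hence the balls $A_k^+$ with $A_k$ kept cover $B_1\cup\dots\cup B_n$. Summing \eqref{light} and \eqref{heavy} over the kept balls, which are disjoint, we get
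\[
\mu\big(H\cap(B_1\cup\dots\cup B_n)\big)\le\frac{\eta\ZK\varepsilon}{\sigma}\,\mu(F)+\frac{\ZK\tau}{1-\varepsilon}.
\]
As $n$ is arbitrary, the same bound holds for $\mu(H\cap U)$. Since $\mu(H\setminus U)<\tau$, it remains to let $\tau\to0$.
\end{proof}

\section{Proofs of the two main theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $H=\{|f|>2\lambda,\ |g|\le\lambda/\beta\}$ and $F=\{|f|>\lambda\}$. Since $H\subset F$, we may assume that $\alpha\ge1/2$ and $\mu(F)<\infty$.

Let $A$ be a ball with $\mu(H\cap A)>(1-\alpha)\mu(A)$. Testing with the set $H\cap A$ gives $\INF_{A,1-\alpha}(g)\le\lambda/\beta$. By \eqref{weak}, $f$ oscillates by less than $\lambda$ on some $E\subset A$ with $\mu(E)\ge\alpha\mu(A)$. This set meets $H$, because $\mu(E)+\mu(H\cap A)>\mu(A)$. Therefore $|f|>\lambda$ on $E$. We have shown that
\begin{equation}\label{dich}
\mu(H\cap A)>(1-\alpha)\mu(A)\quad\Longrightarrow\quad\mu(F\cap A)\ge\alpha\mu(A).
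\end{equation}
Lemma \ref{L1} with $\varepsilon=1-\alpha$ and $\sigma=1/2$ gives \eqref{good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $H_n(B)=\{x\in B:\,|f(x)-m_f(B)|>n\beta|g(x)|\}$. We prove by induction that
\begin{equation}\label{ind}
\mu(H_n(B))\le2^{-n}\mu(B)\quad\text{for all }B\in\ZB.
\end{equation}
The case $n=0$ is trivial, and \eqref{exp} follows by taking $n=\lfloor\lambda/\beta\rfloor$.

Fix $B$. Condition \eqref{strong} for $B^*$ gives a set $F\subset B^*$ and a closed interval $I$ such that $f(B^*\setminus F)\subset I$ and
\[
\mu(F)\le(1-\alpha)\mu(B^*)\le\frac{\mu(B)}{4\eta\ZK},\qquad |I|\le\beta|g|\ \text{ a.e. on }B^*.
\]
If $f$ takes values in $I$ on more than half of a ball, then its median on that ball lies in $I$. In particular $m_f(B)\in I$. So $H_1(B)\subset F$ up to a null set, which proves \eqref{ind} for $n=1$.

Assume \eqref{ind} for some $n\ge1$. Put $H=H_{n+1}(B)$, and let $A$ be a ball with
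\begin{equation}\label{A}
\mu(H\cap A)>2^{-n}\mu(A).
\end{equation}
Then $A$ meets $B$, and $\mu(A)<\mu(B)$ because $\mu(H)\le\mu(H_n(B))\le2^{-n}\mu(B)$. Thus $A\subset B^*$. If $\mu(F\cap A)<\mu(A)/2$, then $m_f(A)\in I$, and so $|m_f(A)-m_f(B)|\le\beta|g|$ a.e. on $A$. This gives $H\cap A\subset H_n(A)$ up to a null set, and \eqref{A} contradicts \eqref{ind} for $A$. Hence $\mu(F\cap A)\ge\mu(A)/2$.

Since $\mu(F)<\mu(X)/4$, Lemma \ref{L1} applies with $\varepsilon=2^{-n}$ and $\sigma=1/2$. It yields
\[
\mu(H_{n+1}(B))\le2\eta\ZK\,2^{-n}\mu(F)\le2^{-n-1}\mu(B),
\]
and the induction is complete.
\end{proof}

\section{Estimates for $A_\infty$ measures}
The weighted inequality comes from applying Lemma \ref{L1} on the level sets of the density of $w$. No doubling property of $w$ is used.

\begin{proof}[Proof of Theorem \ref{T3}]
Iterating \eqref{doub}, we find increasing balls $G_n$ with $\mu(G_n)\to\infty$. By B2) and B4) their hulls cover $X$. So both measures are $\sigma$-finite, and \eqref{Ainf} gives $dw=v\,d\mu$ for some $v\ge0$.

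Let $H$ and $F$ be as in the proof of Theorem \ref{T1}, and put
\[
\varepsilon=1-\alpha,\qquad\sigma=\tfrac12(2\gamma)^{-1/\delta},\qquad\theta=\varepsilon^{1-\delta}/(2\gamma)<1.
\]
The assertion is that $w(H)\le\eta\ZK\varepsilon(\sigma\theta)^{-1}w(F)$. Since $H\subset F$, we may assume that $\varepsilon\le\sigma$ and $w(F)<\infty$.

Fix $t>0$, and let $A$ be a ball in which $H\cap\{v>t\}$ has measure $d\cdot\mu(A)$ with $d>\varepsilon$. By \eqref{Ainf} we have $td\cdot\mu(A)\le\gamma d^\delta w(A)$, whence $\theta t\mu(A)\le w(A)/2$. So the set $V=A\cap\{v>\theta t\}$ has $w(V)\ge w(A)/2$, and \eqref{Ainf} gives $\mu(V)\ge2\sigma\mu(A)$. By \eqref{dich} we also have $\mu(A\setminus F)\le\varepsilon\mu(A)\le\sigma\mu(A)$. Thus $\mu(F\cap V)\ge\sigma\mu(A)$.

The set $F\cap\{v>\theta t\}$ has finite $\mu$-measure, so Lemma \ref{L1} gives
\[
\mu(H\cap\{v>t\})\le\frac{\eta\ZK\varepsilon}{\sigma}\,\mu(F\cap\{v>\theta t\}).
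\]
Integration over $t>0$ finishes the proof.
\end{proof}

Finally, we show that the factor $1-\alpha$ in \eqref{good} has the best possible order, even when the space carries a measure satisfying \eqref{Ainf} with $\delta>1$.

\begin{example}\label{E1}
Let $X=\{1,2,\dots\}$, $\mu(\{k\})=2^k$ and $w(\{k\})=4^k$. The sets $\{n\}$ and $J_n=\{1,\dots,n\}$ form a doubling ball-basis with $\ZK=2$ and $\eta=4$: for $A=\{n\}$ or $A=J_n$ take $A^*=J_n$ and $A'=J_{n+1}$. Since $w(E)\le\mu(E)^2$ for all sets and $w(B)\ge\mu(B)^2/4$ for balls, \eqref{Ainf} holds with $\gamma=4$ and $\delta=2$.

Fix $n\ge2$ and take $g\equiv1$, $\beta=\lambda=1$ and $\alpha=1-2^{-n}$. Let $f(1)=9/4$, $f=3/2$ on $J_n\setminus\{1\}$, and $f=1$ outside $J_n$. Then \eqref{weak} holds: use $E=J_m\setminus\{1\}$ for $B=J_m$ with $m>n$, and $E=B$ for all other balls. The two sets in \eqref{good} are $\{1\}$ and $J_n$, and $\mu(\{1\})>(1-\alpha)\mu(J_n)$. Letting $n\to\infty$, we see that $1-\alpha$ cannot be replaced by a constant multiple of $(1-\alpha)^2$.
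\end{example}

\begin{thebibliography}{99}

\bibitem{BuGu} D. L. Burkholder and R. F. Gundy, \emph{Extrapolation and interpolation of quasi-linear operators on martingales}, Acta Math. \textbf{124} (1970), 249--304.

\bibitem{CP} L. A. Caffarelli and I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. \textbf{51} (1998), 1--21.

\bibitem{CaPe} J. Canto and C. P\'erez, \emph{Extensions of the John--Nirenberg theorem and applications}, arXiv:1910.12957.

\bibitem{CoFe} R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

\bibitem{DGL} G. Dafni, R. Gibara and A. Lavigne, \emph{BMO and the John--Nirenberg inequality on measure spaces}, arXiv:2012.04110.

\bibitem{Jou} J.-L. Journ\'e, \emph{Calder\'on--Zygmund operators, pseudo-differential operators and the Cauchy integral of Calder\'on}, Lecture Notes in Math. 994, Springer, 1983.

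\bibitem{Kar2} G. A. Karagulyan, \emph{Exponential estimates for the Calder\'on--Zygmund operator and related problems of Fourier series}, Mat. Zametki \textbf{71} (2002), 398--411.

\bibitem{Kar1} G. A. Karagulyan, \emph{An abstract theory of singular operators}, Trans. Amer. Math. Soc. \textbf{372} (2019), 4761--4803; arXiv:1611.03808.

\bibitem{Kar} G. A. Karagulyan, \emph{On good-$\lambda$ inequalities for couples of measurable functions}, arXiv:1911.09954. Our numbering and comments refer to the arXiv text.

\bibitem{Kar3} G. A. Karagulyan, \emph{New estimates for bounded oscillation operators}, arXiv:2308.02672.

\bibitem{Kar4} G. A. Karagulyan, \emph{Bounded oscillation operators on BMO spaces}, arXiv:2512.07736.

\bibitem{KrSa} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 161--175.

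\bibitem{Ler} A. K. Lerner, \emph{A pointwise estimate for the local sharp maximal function with applications to singular integrals}, Bull. London Math. Soc. \textbf{42} (2010), 843--856.

\bibitem{OPR} C. Ortiz-Caraballo, C. P\'erez and E. Rela, \emph{Exponential decay estimates for singular integral operators}, Math. Ann. \textbf{357} (2013), 1217--1243.

\bibitem{Wang} L. Wang, \emph{A geometric approach to the Calder\'on--Zygmund estimates}, Acta Math. Sin. (Engl. Ser.) \textbf{19} (2003), 381--396.

\bibitem{Wie} N. Wiener, \emph{The ergodic theorem}, Duke Math. J. \textbf{5} (1939), 1--18.

\end{thebibliography}
\end{document}
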